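\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fing}{\mathring{\mathfrak{g}}}
\newcommand{\finn}{\mathring{\mathfrak{n}}}
\newcommand{\sDelta}{\mathring{\Delta}}
\newcommand{\srho}{\mathring{\rho}}
\newcommand{\rp}{\Delta^{re}_+}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lsi}{\ell^{\frac{\infty}{2}}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
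\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Two-sided Wakimoto resolutions]{Two-sided Wakimoto resolutions of irreducible highest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which irreducible highest weight representations of an affine Kac--Moody algebra have a two-sided resolution by direct sums of Wakimoto modules, for all highest weights, regular or singular, and all levels $k$ with $k+h^\vee\notin\Q_{\geq0}$. The answer is one inequality between the semi-infinite length and the degrees of $\n_+$-cohomology. The inequality is sufficient at every non-critical level, and all admissible representations satisfy it. We also construct resolutions for singular weights when $k+h^\vee$ is a positive rational number.
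\end{abstract}

\maketitle

\section{Introduction}
Let $\g=\n_-\oplus\h\oplus\n_+$ be the non-twisted affine Kac--Moody algebra attached to a simple Lie algebra $\fing$. The Wakimoto modules $W(\mu)$ \cite{Wak86,FF90} realize $\g$ by free fields. To carry free field computations over to an irreducible highest weight representation $L(\lam)$, one looks for a {\em Wakimoto resolution} of $L(\lam)$. By this we mean a complex of $\g$-modules
\[
C^\bullet:\quad\cdots\to C^{-1}\to C^0\to C^1\to\cdots
\]
in which every $C^i$ is a direct sum of Wakimoto modules, $\bigoplus_iC^i$ belongs to the category $\BGG$, and the only cohomology is $H^0(C^\bullet)\cong L(\lam)$. We place no other restriction on the weights or the multiplicities that occur.

Such resolutions were found for integrable representations in \cite{FF90,Ark96}, and for admissible representations of $\widehat{\mathfrak{sl}}_2$ in \cite{BF90,FF90}. Frenkel, Kac and Wakimoto \cite[Conjecture 3.5.1]{FKW92} predicted that every principal admissible representation has one. Arakawa \cite[Theorem 6.11]{Ara14} constructed them for all $\fing$-integrable admissible representations. For the other principal admissible representations he obtained resolutions by twisted Wakimoto modules. Weyl modules at irrational levels are treated in \cite{AF19}. In all these results the highest weight is regular and dominant.

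In this paper the highest weight is arbitrary. We only assume that $\kappa=\sh{\lam+\rho,K}=k+h^\vee$ is non-zero. For a weight $\mu$ put
\[
D(\mu)=\{\beta\in\rp;\ \sh{\mu+\rho,\beta^\vee}\in\Z_{>0}\},
\]
and let $\ep(\beta)=\pm1$ be the sign of the classical part of a real root $\beta$. For $\mu$ in the orbit of $\lam$ under the integral Weyl group, define the semi-infinite length
\[
\lsi(\mu)=\sum_{\beta\in D(\lam)\setminus D(\mu)}\ep(\beta)-\sum_{\beta\in D(\mu)\setminus D(\lam)}\ep(\beta),
\]
and consider the condition
\begin{equation}\label{eq:star}
H^i(\n_+,L(\lam))_\mu=0\quad\text{whenever}\quad i<|\lsi(\mu)|.\tag{$*$}
\end{equation}
Our main result (Theorem \ref{Th:main}) is the following.
\begin{quote}\em
If $\kappa\notin\Q_{\geq0}$, then $L(\lam)$ has a Wakimoto resolution if and only if \eqref{eq:star} holds. If $\kappa\in\Q_{>0}$, then \eqref{eq:star} is sufficient.
\end{quote}
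The cohomology in \eqref{eq:star} is given by Kazhdan--Lusztig polynomials, so that for $\kappa\notin\Q_{\geq0}$ the criterion is a finite list of degree bounds (see Corollary \ref{Co:KL}).

Every regular dominant weight satisfies \eqref{eq:star} by Kostant's formula. Hence Arakawa's existence theorem is a special case, and so is the conjecture of \cite{FKW92} with non-twisted Wakimoto modules (Corollary \ref{Co:dominant}). In the opposite direction, at $\kappa\in\Q_{<0}$ a $\fing$-integrable $L(\lam)$ has a Wakimoto resolution only when $D(\lam)$ consists of the positive roots of $\fing$ (Corollary \ref{Co:integrable}).

For $\kappa\in\Q_{>0}$ the condition \eqref{eq:star} is not necessary. At these levels we prove a more flexible sufficient condition (Theorem \ref{Th:gauge}), which applies to singular weights. It gives, for instance, a resolution of every $\fing$-integrable $L(\lam)$ when $\fing$ is simply laced and $1/\kappa$ is a positive integer. We do not obtain a classification for $\kappa\in\Q_{>0}$, except for $\widehat{\mathfrak{sl}}_2$, and we do not treat the critical level.

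Here is an outline of the proof. By \cite{Ark96}, a Wakimoto module is reached from a Verma module by twisting one root at a time. We reach it from the dual Verma module in the same way, and follow both processes in the Koszul grading of the block \cite{BGS96,SVV14}. After a grading shift by $\lsi$, the module $W(\mu)$ turns out to be built from Verma modules with non-negative shifts, and also from dual Verma modules with non-positive shifts. These two properties characterize complexes of Wakimoto modules, much as two filtrations characterize tilting modules \cite{Rin91}. For $L(\lam)$ they say exactly \eqref{eq:star}. The converse holds because, for $\kappa\notin\Q_{\geq0}$, all homomorphisms between the shifted Wakimoto modules have degree zero.

When all the relevant signs $\ep(\beta)$ are equal, our Wakimoto modules are Verma modules or their duals. Then \eqref{eq:star} becomes the known description of the simple modules with an ordinary BGG resolution as Kostant modules; see \cite{BH09,MM20} for finite type. The exact sequences that we use to twist a root come from \cite{AL03}, and the resulting families of modules are counterparts of Dyer's twisted standard bases of Hecke algebras, see \cite{Gob17}.

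The plan of the paper is as follows. In \S\ref{sec:length} we study the semi-infinite length and the functions that can replace it, which we call gauges. In \S\ref{sec:Wakimoto} we gather what we need about Wakimoto modules and twisted Verma modules. In \S\ref{sec:graded} we grade these modules and compute the degrees of the maps between them. The main results are proved in \S\ref{sec:main} and made explicit in \S\ref{sec:applications}.

\section{Semi-infinite length and gauges}\label{sec:length}
\subsection{Notation}
We mostly use the notation of \cite{Ara14}, but we include the degree operator in $\g$ and $\h$. Thus $\sDelta=\sDelta_+\sqcup\sDelta_-$ is the root system of $\fing$, $\Delta^{re}=\rp\sqcup\Delta^{re}_-$ is the set of real roots of $\g$, $\W$ is the affine Weyl group, and $w\circ\mu=w(\mu+\rho)-\rho$. For $\beta=\bar\beta+n\delta\in\Delta^{re}$ we put $\ep(\beta)=\pm1$ if $\bar\beta\in\sDelta_\pm$.

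Throughout, $\lam\in\h^*$ is a weight with $\kappa=\sh{\lam+\rho,K}\neq0$. We say that $\kappa$ is {\em positive} if $\kappa\in\Q_{>0}$. Let $\Delta(\lam)$ and $\W(\lam)$ be the integral root system and the integral Weyl group, and put $\Lambda=\W(\lam)\circ\lam$. The set $D(\mu)$ was defined in the introduction. We also need
\[
S(\mu)=\{\beta\in\rp;\ \sh{\mu+\rho,\beta^\vee}=0\}.
\]
This is a finite set whose cardinality is constant on $\Lambda$. The weight $\lam$ is {\em regular} if $S(\lam)=\emptyset$.

Let $\preceq$ be the ordering of $\Lambda$ generated by $s_\beta\circ\mu\prec\mu$ for $\beta\in D(\mu)$. We recall some standard facts, see \cite{KT00}. If $\kappa$ is not positive, then $\Lambda$ has a least element $\lam_0$, each $D(\mu)$ is finite, and $\preceq$ is the Bruhat ordering of a parabolic quotient of $\W(\lam)$. If $\kappa$ is positive, then $\Lambda$ has a greatest element, each $D(\mu)$ contains all but finitely many positive integral roots, and $\preceq$ is the opposite of such a Bruhat ordering. In both cases any two elements have a common lower bound and a common upper bound.

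\subsection{Length functions}
For a function $\phi:\rp\to\Z$ and $\mu\in\Lambda$ put
\[
\ell_\phi(\mu)=\sum_{\beta\in D(\lam)\setminus D(\mu)}\phi(\beta)-\sum_{\beta\in D(\mu)\setminus D(\lam)}\phi(\beta).
\]
Both sums are finite, and $\lsi=\ell_\ep$. For $w\in\W$ let $\Gamma_w=\rp\cap w(\Delta^{re}_-)$, and write $\ell_w=\ell_\phi$, where $\phi$ is $1$ on $\Gamma_w$ and $-1$ elsewhere. The function $\ell_1$ is a rank function of $\Lambda$, that is, it increases by one along each covering.

\begin{Lem}\label{Lem:length}
Let $w\in\W$, let $\alpha_i$ be a simple root, and suppose that $\beta=w(\alpha_i)\in D(\mu)$. Put $u=ws_i$ and $\mu'=s_\beta\circ\mu$. Then
\[
\ell_u(\mu')-\ell_u(\mu)=1+|S(\mu')\cap\Gamma_w|-|S(\mu)\cap\Gamma_w|.
\]
\end{Lem}
\begin{proof}
We have $u(\rp)=(\rp\setminus\Gamma_u)\sqcup(-\Gamma_u)$. So, as $\nu$ varies in $\Lambda$, the change in $\ell_u(\nu)-|S(\nu)\cap\Gamma_u|$ is the change in the number of integral roots in $u(\rp)$ that pair positively with $\nu+\rho$. The reflection $s_\beta$ permutes $u(\rp)\setminus\{-\beta\}$, and $-\beta$ is counted for $\mu'$ but not for $\mu$. Finally $\Gamma_u=\Gamma_w\sqcup\{\beta\}$, and $\beta$ lies in neither $S(\mu)$ nor $S(\mu')$.
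\end{proof}

\subsection{Gauges}
Let $\tau_\pm=t_{\mp2\srho^\vee}\in\W$. Then $\ell(\tau_\pm^n)=n\ell(\tau_\pm)$ and
\[
\bigcup_{n\geq0}\Gamma_{\tau_\pm^n}=\{\beta\in\rp;\ \ep(\beta)=\pm1\}.
\]
Fix a reduced expression of $\tau_\pm$ and repeat it indefinitely. We call the sequence of its partial products the {\em sequence of sign $\pm$}. For each $\beta\in\rp$ there are unique consecutive terms $w,ws_i$ of the sequence of sign $\ep(\beta)$ with $\beta=w(\alpha_i)$. If $\beta\in D(\mu)$ we put
\[
b(\mu,\beta)=1+|S(s_\beta\circ\mu)\cap\Gamma_w|-|S(\mu)\cap\Gamma_w|.
\]
This equals $1$ when $\lam$ is regular.

Let $\Sigma\subset\Lambda$ be a lower set containing $\lam$. A {\em gauge} on $\Sigma$ is a function $p:\Sigma\to\Z$ with $p(\lam)=0$ and
\begin{equation}\label{eq:gauge}
\ep(\beta)\bigl(p(s_\beta\circ\mu)-p(\mu)\bigr)\geq b(\mu,\beta)\qquad\text{for all }\mu\in\Sigma,\ \beta\in D(\mu).
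\end{equation}

\begin{Lem}\label{Lem:gauge1}
The function $\lsi$ is a gauge on $\Lambda$.
\end{Lem}
\begin{proof}
Replacing $\ep$ by $-\ep$ changes the sign of $\lsi$, so it suffices to treat the case $\ep(\beta)=1$. Let $w$ and $u=ws_i$ be the terms attached to $\beta$, let $\mu'=s_\beta\circ\mu$, and put
\begin{equation}\label{eq:Gamma'}
\Gamma'=\{\gamma\in u(\rp);\ \ep(\gamma)=1\}=\{\gamma\in\rp\setminus\Gamma_u;\ \ep(\gamma)=1\}.
\end{equation}
By Lemma \ref{Lem:length},
\[
\lsi(\mu')-\lsi(\mu)-b(\mu,\beta)=2\,|\Gamma'\cap D(\mu)\setminus D(\mu')|-2\,|\Gamma'\cap D(\mu')\setminus D(\mu)|.
\]
Let $\gamma\in\Gamma'\cap D(\mu')\setminus D(\mu)$. As $\mu-\mu'$ is a positive multiple of $\beta$, we have $(\beta|\gamma)<0$. Thus $s_\beta(\gamma)\in\gamma+\Z_{>0}\beta$, and $\ep(s_\beta(\gamma))=1$. Since $s_\beta$ permutes $u(\rp)\setminus\{-\beta\}$, we get $s_\beta(\gamma)\in\Gamma'\cap D(\mu)\setminus D(\mu')$. Hence the right-hand side is non-negative.
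\end{proof}

In the most singular blocks at positive $\kappa$ there is a bounded gauge. Let $\Phi=\{\bar\beta;\ \beta\in\Delta(\lam)\}$, a finite root system, and $\Phi_+=\Phi\cap\sDelta_+$. We call $\lam$ {\em special} if $\kappa$ is positive and $|S(\lam)|=|\Phi_+|$. Then, for every $\mu\in\Lambda$, each $\alpha\in\Phi$ is the classical part of exactly one real root orthogonal to $\mu+\rho$. Put
\[
N(\mu)=|\{\alpha\in\Phi_+;\ (\mu+\rho|\alpha)\leq0\}|.
\]

\begin{Lem}\label{Lem:gauge2}
If $\lam$ is special, then $N(\mu)-N(\lam)$ is a gauge on $\Lambda$.
\end{Lem}
\begin{proof}
The set $S(\mu)$ has $N(\mu)$ elements with $\ep=1$ and $|\Phi_+|-N(\mu)$ elements with $\ep=-1$. So we may again suppose that $\ep(\beta)=1$. In the notation of \eqref{eq:Gamma'} we must show that $|S(\mu')\cap\Gamma'|>|S(\mu)\cap\Gamma'|$.

Apply $u$ to the sum of all fundamental weights but the $i$-th, and let $\xi$ be the multiple of the result that has level $\kappa$. Then $(\xi|\beta)=0$, and $(\xi|\gamma)>0$ for $\gamma\in u(\rp)\setminus\{-\beta\}$. The weight $\eta=\mu+\rho-\xi$ has level zero. If $\gamma$ is a real root orthogonal to $\mu+\rho$, then $(\eta|\bar\gamma)=-(\xi|\gamma)$. This real number is non-zero, and it is negative exactly when $\gamma\in u(\rp)$. Therefore
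\[
|S(\mu)\cap\Gamma'|=|\{\alpha\in\Phi_+;\ (\eta|\alpha)<0\}|,
\]
which is the length of the chamber of $\eta$ for the Weyl group of $\Phi$. Passing from $\mu$ to $\mu'$ reflects this chamber in $\bar\beta\in\Phi_+$. Since $(\eta|\bar\beta)=(\mu+\rho|\beta)>0$, the length increases.
\end{proof}

\section{Wakimoto modules and twisted Verma modules}\label{sec:Wakimoto}
\subsection{Truncated blocks}
Let $\BGG$ be the category of weight $\g$-modules with finite-dimensional weight spaces whose weights are bounded above by finitely many weights. Let $\BGG_\Lambda$ be the block of $L(\lam)$. We write $M(\mu)$ for the Verma module and $M^*$ for the contragredient dual of $M$.

For $\mu,\nu\in\Lambda$ one has $[M(\nu):L(\mu)]\neq0$ if and only if $\mu\preceq\nu$, and then $\Hom_\g(M(\mu),M(\nu))$ is spanned by one injective map. If $\kappa$ is not positive, then $[M(\nu):L(\lam_0)]=1$ and every object of $\BGG_\Lambda$ has finite length. If $\kappa$ is positive, then each $L(\nu)$ has a projective cover $P(\nu)$ with a finite Verma flag, and $\BGG_\Lambda$ is the category of locally finite-dimensional modules over the algebra of homomorphisms between the $P(\nu)$. See \cite{KK79,KT00,Fie06}.

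By a {\em truncation} we mean a finite set $\Xi$ of the following kind, where $\xi\in\Lambda$.
\begin{itemize}
\item If $\kappa$ is not positive, $\Xi=\{\mu\preceq\xi\}$. We let $\BGG_\Xi$ be the Serre subcategory of $\BGG_\Lambda$ generated by the $L(\mu)$ with $\mu\in\Xi$.
\item If $\kappa$ is positive, $\Xi=\{\mu\succeq\xi\}$. We let $\BGG_\Xi$ be the quotient of $\BGG_\Lambda$ by the modules having no composition factor $L(\mu)$ with $\mu\in\Xi$. A module and its image are denoted by the same symbol.
\end{itemize}
Every finite subset of $\Lambda$ lies in a truncation. The category $\BGG_\Xi$ is a highest weight category with standard objects $M(\mu)$ and costandard objects $M(\mu)^*$. It is the category of finite-dimensional modules over a finite-dimensional basic algebra $A_\Xi$. For $\mu,\nu\in\Xi$ we have (cf.\ \cite{RW82})
\begin{equation}\label{eq:Ext}
\Ext^i_{\BGG_\Xi}(M(\mu),L(\nu))\cong\Ext^i_{\BGG_\Xi}(L(\nu),M(\mu)^*)\cong H^i(\n_+,L(\nu))_\mu.
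\end{equation}
All weights $\mu$ of $H^\bullet(\n_+,L(\nu))$ satisfy $\mu\preceq\nu$.

\subsection{Twisted Verma modules}
For $w\in\W$ let $T_w$ be the twisting functor and $M^w(\mu)=T_wM(w^{-1}\circ\mu)$, so that $\ch M^w(\mu)=\ch M(\mu)$. We use the following properties \cite[\S4.1, Lemmas 4.1 and 5.1]{Ara14}. One has $T_{ws_i}\cong T_wT_{s_i}$ if $w(\alpha_i)\in\rp$. The functor $T_w$ is exact on modules that are free over $\n_w=\n_-\cap w^{-1}(\n_+)$. It is an equivalence from the modules with a finite Verma flag to the modules with a finite filtration by the $M^w(\mu)$. In particular it preserves $\Hom$ and $\Ext^1$ between Verma modules.

\begin{Lem}\label{Lem:wall}
Let $\beta=w(\alpha_i)\in\rp$ and $\mu\in\Lambda$.
\begin{enumerate}
\item If $\beta\notin D(\mu)$, then $M^{ws_i}(\mu)\cong M^w(\mu)$.
\item If $\beta\in D(\mu)$ and $\mu'=s_\beta\circ\mu$, there are exact sequences
\[
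0\to M^w(\mu)\to E\xrightarrow{\pi}M^w(\mu')\to0,\qquad
0\to M^w(\mu')\xrightarrow{\iota}E\to M^{ws_i}(\mu)\to0
\]
with $\pi\iota=0$. The first one spans $\Ext^1_\BGG(M^w(\mu'),M^w(\mu))$, we have $\End_\g(E)=\C\oplus\C\,\iota\pi$, and the Casimir operator does not act on $E$ by a scalar.
\end{enumerate}
\end{Lem}
\begin{proof}
First let $w=1$, and let $\mathfrak p$ be the minimal parabolic subalgebra attached to $\alpha_i$. The modules $M(\mu)$ and $M^{s_i}(\mu)$ are induced from the Verma module and the dual Verma module of the Levi factor of $\mathfrak p$, see \cite{AL03}. These coincide if $\alpha_i\notin D(\mu)$, which gives (1). For (2), let $E$ be induced from the self-dual indecomposable projective $\mathfrak{sl}_2$-module. The two sequences are induced from its Verma flag and its dual Verma flag. The remaining assertions involve only the weights in $\mu-\Z\alpha_i$, and there they are familiar facts about $\mathfrak{sl}_2$.

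In general we apply $T_w$ to the statements for $w^{-1}\circ\mu$. The algebra $\n_w$ lies in the nilradical opposite to that of $\mathfrak p$. So all the induced modules are free over $\n_w$, and the sequences remain exact. It remains to see that $T_w$ commutes with the Casimir operator. The functor $T_{s_j}$ sends $M$ to $M[f_j^{-1}]/M$, with the action twisted by $s_j$. The Casimir operator of the restricted module $M[f_j^{-1}]$ is the localization of that of $M$, and it is unchanged by the twist.
\end{proof}

\subsection{Wakimoto modules}
Let $W(\mu)$ be the Wakimoto module with highest weight $\mu$, as defined in \cite[\S4.3]{Ara14}. It has the character of $M(\mu)$.

\begin{Lem}\label{Lem:Wakimoto}
Let $\Xi$ be a truncation and $\mu\in\Xi$.
\begin{enumerate}
\item In $\BGG_\Xi$ we have $W(\mu)\cong M^{\tau_+^n}(\mu)\cong M^{\tau_-^n}(\mu)^*$ for all large $n$.
\item $\End_{\BGG_\Xi}(W(\mu))=\C$.
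\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $w_0$ be the longest element of the Weyl group of $\fing$. By \cite[Propositions 4.3 and 4.14]{Ara14}, $W(\mu)$ and the twisted Wakimoto module $W^{w_0}(\mu)$ are the inductive limits of the $M^{\tau_+^n}(\mu)$ and of the $M^{\tau_-^n}(\mu)$. All these modules have the same character. So the maps to the limits are bijective on any given weight space for large $n$, and it is enough to prove that $W(\mu)^*\cong W^{w_0}(\mu)$.

Write $L\finn_\pm=\finn_\pm[t,t^{-1}]$. The cohomology $H^{\frac\infty2+\bullet}(L\finn_+,W(\mu))$ is one Fock module over the Heisenberg subalgebra, placed in degree zero. The complex computing $H^{\frac\infty2+\bullet}(L\finn_-,W(\mu)^*)$ is the dual complex, so this cohomology is also one Fock module in degree zero, of highest weight $\mu$. By the proof of \cite[Lemma 4.12]{Ara14} and the uniqueness theorem \cite[Theorem 4.15]{Ara14}, this property characterizes $W^{w_0}(\mu)$.

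(2) By (1), Lemma \ref{Lem:wall} and induction along the sequence of sign $+$, the object $W(\mu)$ of $D^b(\BGG_\Xi)$ is an iterated extension of one copy of $M(\mu)$ and of shifts of modules $M(\nu)$ with $(\mu-\nu|\srho)>0$. In the same way it is an iterated extension of one copy of $M(\mu)^*$ and of shifts of modules $M(\nu)^*$ with $(\mu-\nu|\srho)<0$. Now use that $\Ext^\bullet(M(\nu),M(\nu')^*)$ is $\C$ in degree zero if $\nu=\nu'$, and vanishes otherwise.
\end{proof}

\section{Graded twisted Verma modules}\label{sec:graded}
\subsection{Koszul gradings}
For graded modules, $\sh{1}$ is the shift that raises degrees by one, and $\hom$ denotes degree-preserving morphisms in the bounded derived category. A graded lift of a module with highest weight $\mu$ is always normalized by putting its composition factor $L(\mu)$ in degree $0$.

\begin{Th}[\cite{BGS96,Fie06,SVV14}]\label{Th:Koszul}
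The algebra $A_\Xi$ has a Koszul grading, with the following properties.
\begin{enumerate}
\item It is standard Koszul, that is,
\begin{align*}
\Ext^i(M(\mu),L(\nu))&=\hom(M(\mu)\sh{-i},L(\nu)[i]),\\
\Ext^i(L(\nu),M(\mu)^*)&=\hom(L(\nu),M(\mu)^*\sh{i}[i]).
\end{align*}
\item If $\kappa\in\Q$ it is balanced, so that the induced grading of the Ringel dual algebra is Koszul.
\end{enumerate}
\end{Th}
For integral blocks, singular ones included, this is proved in \cite{BGS96} for semisimple Lie algebras (see also \cite{ADL03}) and in \cite{SVV14} for affine algebras at positive and negative levels. By \cite[Theorem 11]{Fie06} a non-critical block depends only on the Coxeter system $\W(\lam)$, on the stabilizer, and on whether the orbit has a dominant or an antidominant element. So in general $A_\Xi$ is a tensor product of algebras of integral blocks, and the stated properties pass to tensor products.

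The gradings can be chosen compatibly for all $\Xi$. Indeed, Koszul gradings of $A_\Xi$ with the primitive idempotents in degree zero correspond to the derivations that kill these idempotents and induce the identity on $\rad A_\Xi/\rad^2A_\Xi$. They form a finite-dimensional affine space, and each of them identifies $A_\Xi$ with the graded algebra of its radical filtration. A standard Koszul grading induces one on every smaller truncation \cite{ADL03}, and a countable inverse system of non-empty finite-dimensional affine spaces has a non-empty limit.

We fix a compatible system of gradings. The results of this section hold for any such system. In particular they hold for the one obtained by transporting ours through the contragredient duality.

Suppose that $\nu$ covers $\mu$. Then $\Hom(\rad M(\nu),M(\mu)^*)=\Ext^1(L(\nu),M(\mu)^*)$ is dual to the multiplicity space of $L(\mu)$ in $M(\nu)$. By Theorem \ref{Th:Koszul} (1) this space lies in degree $1$. Composing along a maximal chain, we find that for all $\mu\preceq\nu$
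\begin{equation}\label{eq:Verma}
\text{the inclusion }M(\mu)\to M(\nu)\text{ has degree }\ell_1(\nu)-\ell_1(\mu).
\end{equation}

\subsection{Degrees of homomorphisms}
\begin{Pro}\label{Pro:degrees}
Let $w,ws_i$ be consecutive terms of the sequence of either sign, and $\beta=w(\alpha_i)$. The modules $M^w(\mu)$, $\mu\in\Lambda$, have graded lifts with the following properties.
\begin{enumerate}
\item Every non-zero homomorphism $M^w(\mu)\to M^w(\nu)$ is homogeneous of degree $\ell_w(\nu)-\ell_w(\mu)$.
\item If $\beta\in D(\mu)$, the sequences of Lemma \ref{Lem:wall} lift to
\begin{equation}\label{eq:graded}
\begin{split}
&0\to M^w(\mu)\to E\to M^w(\mu')\sh{-b}\to0,\\
&0\to M^w(\mu')\sh{a}\to E\to M^{ws_i}(\mu)\to0,
\end{split}
\end{equation}
with $b=b(\mu,\beta)$ and $a=2-b$.
\end{enumerate}
\end{Pro}
\begin{proof}
{\em Step 1: the lifts exist, and $a+b\geq2$.}
The modules in question have finite length if $\kappa$ is not positive. If $\kappa$ is positive they have finite resolutions by finitely generated projectives, by Lemma \ref{Lem:wall} and induction. In both cases $\Hom$ and $\Ext^1$ between graded lifts are the direct sums of their homogeneous parts.

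Suppose that the $M^w(\mu)$ have been graded, and let $\beta\in D(\mu)$. The class of $E$ spans a one-dimensional $\Ext^1$, so it is homogeneous. This grades $E$ and gives the first sequence of \eqref{eq:graded} for some $b\in\Z$. The radical $\C\,\iota\pi$ of $\End_\g(E)$ is homogeneous. So the image of $\iota$ is a graded submodule, which grades $M^{ws_i}(\mu)$ and gives the second sequence for some $a\in\Z$. The degree of $\iota\pi$ is $e(\mu,\beta):=a+b$.

The Casimir operator minus its eigenvalue defines a compatible family of central elements of the algebras $A_\Xi$, and its homogeneous components are central too. The component of degree $0$ vanishes because the operator kills all simple modules. The component of degree $1$ vanishes because simple modules have no self-extensions. By Lemma \ref{Lem:wall} some component acts on $E$ by a non-zero multiple of $\iota\pi$. Hence $e(\mu,\beta)\geq2$.

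{\em Step 2: $a+b=2$.}
Work in the graded Grothendieck group of $\BGG_\Xi$, $\mu\in\Xi$, with $v$ acting as $\sh1$. By \eqref{eq:graded},
\[
[M^w(\mu)]-[M^{ws_i}(\mu)]=(v^a-v^{-b})[M^w(\mu')]\equiv(v-1)\,e(\mu,\beta)[M(\mu')]
\]
modulo $(v-1)^2$. Summing along the sequence of sign $+$ computes $[M(\mu)]-[W(\mu)]$, by Lemma \ref{Lem:Wakimoto} (1). Summing along the sequence of sign $-$ for the transported grading, and dualizing, computes $[W(\mu)]-[M(\mu)^*]$. The two graded lifts of $W(\mu)$ obtained here agree, since $W(\mu)$ is indecomposable by Lemma \ref{Lem:Wakimoto} (2). Therefore
\begin{equation}\label{eq:sum}
[M(\mu)]-[M(\mu)^*]\equiv(v-1)\sum_{\beta\in D(\mu)}e(\mu,\beta)[M(s_\beta\circ\mu)]\pmod{(v-1)^2}.
\end{equation}
For $\ep(\beta)=-1$ the number $e(\mu,\beta)$ in this formula refers to the transported grading. As our grading was arbitrary, it suffices to prove that all coefficients in \eqref{eq:sum} equal $2$.

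Suppose that $\kappa$ is not positive. By \eqref{eq:Verma} and its dual, $L(\lam_0)$ occurs in degree $|D(\mu)|$ in $M(\mu)$ and in degree $-|D(\mu)|$ in $M(\mu)^*$. The coefficient of $[L(\lam_0)]$ in \eqref{eq:sum} thus gives
\[
2|D(\mu)|=\sum_{\beta\in D(\mu)}e(\mu,\beta).
\]
By Step 1 every term equals $2$.

To treat positive $\kappa$ we use the graded Euler form
\[
\chi(X,Y)=\sum_{i,k}(-1)^iv^k\dim\hom(X\sh k,Y[i]).
\]
It is $\Z[v,v^{-1}]$-linear in $Y$, and $\chi(M(\nu),M(\nu')^*)=\delta_{\nu,\nu'}$. Take $\Xi$ containing $\mu$ and $\mu'=s_\beta\circ\mu$. At any level, \eqref{eq:sum} gives
\begin{equation}\label{eq:Euler}
e(\mu,\beta)=\frac{d}{dv}\Big|_{v=1}\chi(M(\mu'),M(\mu)),\qquad \chi(M(\mu'),M(\mu))\big|_{v=1}=0.
\end{equation}
Now let $\kappa$ be positive. The contravariant equivalence of \cite{Soe98} between modules with Verma flags sends $M(\nu)$ to $M(-\nu-2\rho)$. It identifies the Ringel dual of $\BGG_\Xi$ with the truncation $\BGG_{-\Xi-2\rho}$, which has shifted level $-\kappa$. By Theorem \ref{Th:Koszul} (2) it is compatible with Koszul gradings. So $\chi(M(\mu'),M(\mu))$ equals $\chi(M(-\mu-2\rho),M(-\mu'-2\rho))$ up to a power of $v$. Since $\beta\in D(-\mu'-2\rho)$, the previous case and \eqref{eq:Euler} give $e(\mu,\beta)=2$.

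{\em Step 3: proof of (1), and the value of $b$.}
The space $\Hom_\g(M^w(\mu),M^w(\nu))$ is one-dimensional if $w^{-1}\circ\mu\preceq w^{-1}\circ\nu$, and zero otherwise. So non-zero homomorphisms are homogeneous. Their compositions are non-zero, and any two weights of $w^{-1}\circ\Lambda$ have a common lower bound. Hence their degrees have the form $q_w(\nu)-q_w(\mu)$ for a function $q_w$ on $\Lambda$, unique up to a constant. We show by induction that one can take $q_w=\ell_w$. For $w=1$ this is \eqref{eq:Verma}.

Let $\Lambda'=\{\mu\in\Lambda;\ \beta\notin D(\mu)\}$, so that $M^{ws_i}(\mu)=M^w(\mu)$ on $\Lambda'$. Any two weights of $w^{-1}\circ\Lambda'$ have a common lower bound in $w^{-1}\circ\Lambda'$: take any common lower bound $\xi$, and replace it by $s_i\circ\xi$ if $\alpha_i\in D(\xi)$. Therefore $q_{ws_i}-q_w$ is constant on $\Lambda'$.

Let $\mu\notin\Lambda'$. Then $\mu'\in\Lambda'$, and \eqref{eq:graded} provides non-zero maps $M^w(\mu')\to M^w(\mu)$ and $M^{ws_i}(\mu)\to M^{ws_i}(\mu')$ of degrees $a$ and $b$. So the value of $q_{ws_i}-q_w$ at $\mu$ is smaller by $a+b=2$ than its value on $\Lambda'$. By definition the same is true of $\ell_{ws_i}-\ell_w$. This proves (1). It also shows that $b=\ell_{ws_i}(\mu')-\ell_{ws_i}(\mu)$, which is $b(\mu,\beta)$ by Lemma \ref{Lem:length}.
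\end{proof}

\section{Two-sided resolutions of irreducible representations}\label{sec:main}
\subsection{Complexes of Wakimoto modules in a truncation}
Let $p$ be a gauge on a lower set $\Sigma$, and let $\Xi$ be a truncation containing $\lam$. For $\mu\in\Sigma\cap\Xi$ define the graded $A_\Xi$-modules
\[
\Delta_\mu=M(\mu)\sh{-p(\mu)},\qquad\nabla_\mu=M(\mu)^*\sh{-p(\mu)},\qquad W_\mu=W(\mu)\sh{-p(\mu)}.
\]
We have
\begin{equation}\label{eq:orth}
\hom(\Delta_\mu\sh k,\nabla_\nu[i])=\begin{cases}\C&\text{if }\mu=\nu\text{ and }k=i=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Lem}\label{Lem:two-sides}
In the derived category, $W_\mu$ is
\begin{enumerate}
\item an iterated extension of one copy of $\Delta_\mu$ and of objects $\Delta_\nu\sh k[i]$, and
\item an iterated extension of one copy of $\nabla_\mu$ and of objects $\nabla_\nu\sh{-k}[i]$,
\end{enumerate}
where in both cases $\nu\prec\mu$, and either $k>0$ or $k=i=0$. If $\lam$ is regular, then moreover $p(\nu)>p(\mu)$ in (1) and $p(\nu)<p(\mu)$ in (2).
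\end{Lem}
\begin{proof}
Put $M^w_\mu=M^w(\mu)\sh{-p(\mu)}$ for $w$ in the sequence of sign $+$. By \eqref{eq:graded}, $M_\mu^{ws_i}$ is either $M^w_\mu$ or an iterated extension of
\[
M^w_\mu,\qquad M^w_{\mu'}\sh k,\qquad M^w_{\mu'}\sh{k+2}[1],
\]
where $k=p(\mu')-p(\mu)-b(\mu,\beta)$. We have $k\geq0$ by \eqref{eq:gauge}, and $p(\mu')>p(\mu)$ if $\lam$ is regular. Induction and Lemma \ref{Lem:Wakimoto} give (1). For (2), apply the same argument to the sequence of sign $-$, the function $-p$ and the transported grading, and then dualize.
\end{proof}

By a {\em $p$-complex} we mean a bounded complex of finite direct sums of the $W_\mu$ whose differential preserves the grading.

\begin{Pro}\label{Pro:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item Some grading shift $L(\lam)\sh m$ is quasi-isomorphic to a $p$-complex.
\item $H^i(\n_+,L(\lam))_\mu=0$ for all $\mu\in\Sigma\cap\Xi$ and $i<|p(\mu)|$.
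\end{enumerate}
If they hold, then $m=0$ and the $p$-complex is unique up to homotopy equivalence.
\end{Pro}
\begin{proof}
Let $\D_k$ be the triangulated subcategory generated by the $W_\mu\sh k$. Define $\D_{>0}$, $\D_{\leq0}$ and $\D_{<0}$ in the same way, using all shifts in the indicated range. Lemma \ref{Lem:two-sides} and \eqref{eq:orth} give
\begin{equation}\label{eq:semiorth}
\hom(W_\mu\sh k,W_\nu[i])=0\qquad\text{if }k>0,\text{ or if }k=0\text{ and }i\neq0.
\end{equation}
By the case $k=0$, the homotopy category of $p$-complexes embeds fully faithfully in the derived category, with essential image $\D_0$. This proves the uniqueness.

Consider the following condition on an object $X$:
\begin{equation}\label{eq:X}
\hom(\Delta_\mu\sh k,X[i])=0=\hom(X,\nabla_\mu\sh{-k}[i])\qquad\text{for all }\mu,\ i\text{ and all }k>0.
\end{equation}
By \eqref{eq:Ext} and Theorem \ref{Th:Koszul} (1), for $X=L(\lam)$ the first space is $H^i(\n_+,L(\lam))_\mu$ if $k=p(\mu)-i$, and is zero otherwise. The second space is $H^i(\n_+,L(\lam))_\mu$ if $k=-p(\mu)-i$, and is zero otherwise. So (2) holds if and only if $L(\lam)$ satisfies \eqref{eq:X}.

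Assume (1). Every object of $\D_0$ satisfies \eqref{eq:X}, by Lemma \ref{Lem:two-sides} and \eqref{eq:orth}. The non-zero maps $\Delta_\lam\sh m\to L(\lam)\sh m\to\nabla_\lam\sh m$ then force $m=0$, and (2) follows.

Assume (2), and put $X=L(\lam)$. By \eqref{eq:X} and Lemma \ref{Lem:two-sides},
\[
\hom(\D_{>0},X)=0=\hom(X,\D_{<0}).
\]
The module $W(\mu)$ contains $L(\mu)$ once, and its other composition factors are lower. So $X$ lies in the triangulated category generated by all the $\D_k$. By \eqref{eq:semiorth} we have $\hom(\D_k,\D_{k'})=0$ for $k>k'$, so the $\D_k$ form a semi-orthogonal decomposition of this category.

Take the distinguished triangle $X'\to X\to X''$ with $X'\in\D_{>0}$ and $X''\in\D_{\leq0}$. Its first map is zero, so $X'$ is a direct summand of $X''[-1]$. As $\hom(X',X''[-1])=0$, we get $X'=0$. Hence there is a distinguished triangle $Y'\to X\to Y''$ with $Y'\in\D_0$ and $Y''\in\D_{<0}$. Its second map is zero, and the same reasoning gives $Y''=0$. Thus $X\in\D_0$.
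\end{proof}

\subsection{Existence of resolutions}
Write $\ch L(\lam)=\sum_{\mu\preceq\lam}c_\mu\ch M(\mu)$.

\begin{Th}\label{Th:gauge}
Let $\lam$ be a weight with $\kappa\neq0$, and let $p$ be a gauge on $\Sigma=\{\mu\preceq\lam\}$. Suppose that $H^i(\n_+,L(\lam))_\mu=0$ whenever $i<|p(\mu)|$. Then $L(\lam)$ has a Wakimoto resolution $C^\bullet$. If $\lam$ is regular one can take
\[
C^i=\bigoplus_{\mu\preceq\lam,\ p(\mu)=i}W(\mu)^{\oplus|c_\mu|}.
\]
\end{Th}
\begin{proof}
For each truncation $\Xi\ni\lam$, Proposition \ref{Pro:criterion} gives a $p$-complex $C_\Xi$ quasi-isomorphic to $L(\lam)$. Recall that $\End(W_\mu)=\C$. After removing contractible summands we may assume that $C_\Xi$ is minimal, that is, all components $W_\mu\to W_\mu$ of its differential vanish. It is then unique up to isomorphism. If $\kappa$ is not positive, take $\Xi=\Sigma$; then $C_\Xi$ is a Wakimoto resolution.

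Let $\kappa$ be positive. For $\Xi\subset\Xi'$ the image of $C_{\Xi'}$ in $\BGG_\Xi$ is a minimal $p$-complex, so it is isomorphic to $C_\Xi$. Hence the multiplicity $m^i_\mu$ of $W_\mu$ in $C^i_\Xi$ does not depend on $\Xi\ni\mu$, and $\sum_im^i_\mu<\infty$. Put $C^i=\bigoplus_{\mu\preceq\lam}W(\mu)^{\oplus m_\mu^i}$. Then $\bigoplus_iC^i\in\BGG$.

To find a differential, consider the finite-dimensional spaces $V^i_\nu=\Hom_\g(P(\nu),C^i)$. Take as unknowns the matrix entries of linear maps $d:V^i_\nu\to V^{i+1}_\nu$ and $h:V^i_\nu\to V^{i-1}_\nu$. Require that $d$ commute with all homomorphisms between the $P(\nu)$, that $d^2=0$, and that $dh+hd=1$ on $V_\nu^i$ for $i\neq0$. These are polynomial equations in countably many unknowns. Any finite number of them can be solved using $C_\Xi$ for a large $\Xi$. So they generate a proper ideal, which lies in a maximal ideal. The residue field has countable dimension over $\C$, hence equals $\C$, and the whole system has a solution. We obtain a differential on $C^\bullet$ that is a $\g$-homomorphism and is exact outside degree $0$. Euler characteristics show that $H^0(C^\bullet)$ has the same composition factors as $L(\lam)$. Thus $H^0(C^\bullet)\cong L(\lam)$.

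Finally let $\lam$ be regular, at any level. We show by descending induction on $\mu$ that $W_\mu$ occurs in $C_\Xi$ only in degree $p(\mu)$. By Lemma \ref{Lem:two-sides} (2), $\hom(\Delta_\mu,W_\nu[i])=0$ for $i\ne0$. So the complex $\hom(\Delta_\mu,C^\bullet_\Xi)$ has cohomology $\hom(\Delta_\mu,L(\lam)[i])$, which vanishes for $i\neq p(\mu)$ by Theorem \ref{Th:Koszul} (1). By the same lemma, $\hom(\Delta_\mu,W_\mu)=\C$, and for $\nu\neq\mu$ the space $\hom(\Delta_\mu,W_\nu)$ vanishes unless $\nu\succ\mu$ and $p(\nu)>p(\mu)$. By the induction hypothesis and minimality, the part of the complex in degrees $\leq p(\mu)$ therefore consists of the multiplicity spaces of $W_\mu$, with zero maps between them. So $W_\mu$ does not occur in degrees $<p(\mu)$. The same argument with $\hom(C^\bullet_\Xi,\nabla_\mu)$ excludes the degrees $>p(\mu)$. Comparing characters, we see that the multiplicity is $|c_\mu|$.
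\end{proof}

\subsection{The criterion}
\begin{Th}\label{Th:main}
Let $\lam\in\h^*$ be any weight with $\kappa=\sh{\lam+\rho,K}\neq0$.
\begin{enumerate}
\item Suppose that $H^i(\n_+,L(\lam))_\mu=0$ for all $\mu\preceq\lam$ and $i<|\lsi(\mu)|$. Then $L(\lam)$ has a Wakimoto resolution.
\item If $\kappa\notin\Q_{>0}$, the converse holds.
\end{enumerate}
\end{Th}
\begin{proof}
(1) Apply Theorem \ref{Th:gauge} to the gauge $\lsi$ of Lemma \ref{Lem:gauge1}.

(2) Let $C^\bullet$ be a Wakimoto resolution. Projecting to the block, we may assume that $\bigoplus_iC^i\in\BGG_\Lambda$. This module has finite length, so $C^\bullet$ is a bounded complex of finite direct sums in some $\BGG_\Xi$. For large $n$ and all $\mu\in\Xi$ we have $W(\mu)\cong M^{\tau_+^n}(\mu)$ and $\ell_{\tau_+^n}(\mu)=\lsi(\mu)$. Take $\Sigma=\Xi$ and $p=\lsi$. By Proposition \ref{Pro:degrees} (1), every homomorphism $W_\mu\to W_\nu$ preserves the grading. Hence $C^\bullet$ lifts to a $p$-complex, whose cohomology is a grading shift of $L(\lam)$. Proposition \ref{Pro:criterion} gives the required vanishing.
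\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Regular weights}
Let $\ell$ be the length function of $\W(\lam)$. For $w\in\W(\lam)$ put $\lsi(w)=\sum_{\beta\in\Gamma_w\cap\Delta(\lam)}\ep(\beta)$. For the weights considered in \cite[Theorem 6.11]{Ara14} this is the semi-infinite length used there.

\begin{Co}\label{Co:KL}
Let $\kappa\notin\Q_{\geq0}$, and let $\lam=y\circ\lam_0$ be regular, with $y\in\W(\lam)$. Then $L(\lam)$ has a Wakimoto resolution if and only if the Kazhdan--Lusztig polynomials of $\W(\lam)$ satisfy
\[
2\deg P_{x,y}\leq\ell(y)-\ell(x)-|\lsi(y)-\lsi(x)|\qquad\text{for all }x\leq y.
\]
\end{Co}
\begin{proof}
We have $D(x\circ\lam_0)=\Gamma_x\cap\Delta(\lam)$, so $\lsi(x\circ\lam_0)=\lsi(y)-\lsi(x)$. Also
\[
\sum_i\dim H^i(\n_+,L(\lam))_{x\circ\lam_0}\,v^i=v^{\ell(y)-\ell(x)}P_{x,y}(v^{-2})
\]
by \cite{BGS96,Gru23}, together with \cite{Fie06} for non-integral blocks. Now apply Theorem \ref{Th:main}.
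\end{proof}
For singular weights the cohomology in Theorem \ref{Th:main} is given in the same way by parabolic Kazhdan--Lusztig polynomials \cite{BGS96,Gru23}.

\begin{Co}\label{Co:dominant}
Let $\lam$ be regular dominant with $\kappa\neq0$, for example any admissible weight. Then $L(\lam)$ has a Wakimoto resolution with
\[
C^i=\bigoplus_{w\in\W(\lam),\ \lsi(w)=i}W(w\circ\lam).
\]
\end{Co}
\begin{proof}
By \cite{GL76} and \cite[Theorem 11]{Fie06}, $H^i(\n_+,L(\lam))=\bigoplus_{\ell(w)=i}\C_{w\circ\lam}$. Moreover $\lsi(w\circ\lam)=\lsi(w)$ is a sum of $\ell(w)$ signs. So Theorem \ref{Th:gauge} applies with $p=\lsi$.
\end{proof}

\subsection{Special weights and $\fing$-integrable representations}
Lemma \ref{Lem:gauge2} and Theorem \ref{Th:gauge} give the following result at positive $\kappa$.
\begin{Th}\label{Th:special}
Let $\lam$ be special. If $H^i(\n_+,L(\lam))_\mu=0$ whenever $i<|N(\mu)-N(\lam)|$, then $L(\lam)$ has a Wakimoto resolution.
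\end{Th}

\begin{Co}\label{Co:integrable}
Suppose that $L(\lam)$ is $\fing$-integrable.
\begin{enumerate}
\item Let $\kappa\in\Q_{>0}$, and suppose that $(\lam+\rho|\alpha)\in\kappa\Z$ for all $\alpha\in\sDelta$. Then $L(\lam)$ has a Wakimoto resolution. The hypothesis always holds if $\fing$ is simply laced and $1/\kappa\in\Z_{>0}$.
\item Let $\kappa\in\Q_{<0}$. Then $L(\lam)$ has a Wakimoto resolution if and only if $D(\lam)=\sDelta_+$.
\end{enumerate}
\end{Co}
\begin{proof}
(1) The weight $\lam$ is special, with $\Phi=\sDelta$ and $N(\lam)=0$. The Hochschild--Serre spectral sequence for $H^\bullet(\n_+,L(\lam))$ has $E_2^{r,s}=H^r(\finn_+,H^s(t\fing[t],L(\lam)))$. The inner cohomology is a direct sum of finite-dimensional $\fing$-modules. By Kostant's theorem \cite{Kos61}, a weight $\mu$ of $E_2^{r,s}$ has $N(\mu)=r\leq r+s$. So Theorem \ref{Th:special} applies.

(2) Let $w$ lie in the Weyl group of $\fing$. The weight $w\circ\lam$ of the cochain complex of $\n_+$ involves only $\finn_+$ and the top component of $L(\lam)$. By \cite{Kos61}, $H^\bullet(\n_+,L(\lam))_{w\circ\lam}$ is one-dimensional and lies in degree $\ell(w)$. Put $D'=D(\lam)\setminus\sDelta_+$. Then $D(w\circ\lam)=(\sDelta_+\cap w(\sDelta_+))\sqcup w(D')$.

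If $D'=\emptyset$, the $w\circ\lam$ exhaust $\{\mu\preceq\lam\}$ and $\lsi(w\circ\lam)=\ell(w)$, so \eqref{eq:star} holds. In general $\ep=1$ on $D'$, because $\kappa<0$, and therefore $\ep=-1$ on $w_0(D')$. Hence $\lsi(w_0\circ\lam)=\ell(w_0)+2|D'|$, and \eqref{eq:star} fails if $D'\neq\emptyset$.
\end{proof}

\subsection{The case of $\widehat{\mathfrak{sl}}_2$}
Here we get a complete answer at all non-critical levels.

\begin{Co}\label{Co:sl2}
Let $\fing=\mathfrak{sl}_2$. If $\kappa\notin\Q_{\leq0}$, every $L(\lam)$ has a Wakimoto resolution. If $\kappa\in\Q_{<0}$, then $L(\lam)$ has one if and only if $|D(\lam)|\leq1$.
\end{Co}
\begin{proof}
Suppose that $\kappa$ is not positive. If $|D(\lam)|\leq1$, which is automatic for $\kappa\notin\Q$, then $|\lsi(\mu)|\leq1$ for $\mu\preceq\lam$. As $H^0(\n_+,L(\lam))=\C_\lam$, condition \eqref{eq:star} holds.

Let $\kappa\in\Q_{<0}$ and $r=|D(\lam)|\geq2$. The function $\ep$ is constant on $D(\lam)$. Choose a simple root $\beta$ of $\Delta(\lam)$ in $D(\lam)$, and put $\mu=s_\beta\circ\lam$. Then $D(\mu)=s_\beta(D(\lam)\setminus\{\beta\})$ consists of $r-1$ roots of the opposite sign, so $|\lsi(\mu)|=2r-1>1$. But $\lam$ covers $\mu$, so $H^1(\n_+,L(\lam))_\mu\neq0$, and \eqref{eq:star} fails.

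Let $\kappa$ be positive. If $\Delta(\lam)=\emptyset$ then $L(\lam)=W(\lam)$. If $\lam$ is singular, it is special and $|N(\mu)-N(\lam)|\leq1$, so Theorem \ref{Th:special} applies. Otherwise $\W(\lam)$ is infinite dihedral and acts freely on $\Lambda$. Identify $\Lambda$ with $\Z$ by the semi-infinite length measured from the dominant weight, and let $\lam$ correspond to $y$. Then $\Sigma=\{y\}\cup\{x;\ |x|>|y|\}$. The resolutions by Verma modules in rank two \cite{RW83} show that the weight $x$ occurs in $H^i(\n_+,L(\lam))$ only for $i=|x|-|y|$. The function $p(x)=\sgn(x)(|x|-|y|)$ is strictly increasing on $\Sigma$, so it is a gauge by Lemma \ref{Lem:gauge1}. Theorem \ref{Th:gauge} applies.
\end{proof}

\begin{Rem}
The restriction on $\kappa$ in Theorem \ref{Th:main} (2) cannot be removed. In the last case of the proof take $y=1$. The weight $x=-2$ occurs in $H^1(\n_+,L(\lam))$ and has semi-infinite length $-3$, yet $L(\lam)$ has a Wakimoto resolution. We leave open whether the condition of Theorem \ref{Th:gauge} is necessary when $\kappa\in\Q_{>0}$ and $\fing\neq\mathfrak{sl}_2$.
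\end{Rem}

\begin{thebibliography}{FKW92}

\bibitem[ADL03]{ADL03} I.~\'Agoston, V.~Dlab and E.~Luk\'acs, \emph{Quasi-hereditary extension algebras}, Algebr. Represent. Theory \textbf{6} (2003), 97--117.

\bibitem[AL03]{AL03} H.~H.~Andersen and N.~Lauritzen, \emph{Twisted Verma modules}, Studies in memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003, 1--26.

\bibitem[Ara14]{Ara14} T.~Arakawa, \emph{Two-sided BGG resolutions of admissible representations}, Represent. Theory \textbf{18} (2014), 183--222; arXiv:1207.4276.

\bibitem[AF19]{AF19} T.~Arakawa and E.~Frenkel, \emph{Quantum Langlands duality of representations of $W$-algebras}, Compos. Math. \textbf{155} (2019), 2235--2262.

\bibitem[Ark96]{Ark96} S.~Arkhipov, \emph{A new construction of the semi-infinite BGG resolution}, arXiv:q-alg/9605043.

\bibitem[BGS96]{BGS96} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

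\bibitem[BF90]{BF90} D.~Bernard and G.~Felder, \emph{Fock representations and BRST cohomology in $SL(2)$ current algebra}, Comm. Math. Phys. \textbf{127} (1990), 145--168.

\bibitem[BH09]{BH09} B.~Boe and M.~Hunziker, \emph{Kostant modules in blocks of category $\mathcal O_S$}, Comm. Algebra \textbf{37} (2009), 323--356.

\bibitem[FF90]{FF90} B.~Feigin and E.~Frenkel, \emph{Affine Kac--Moody algebras and semi-infinite flag manifolds}, Comm. Math. Phys. \textbf{128} (1990), 161--189.

\bibitem[Fie06]{Fie06} P.~Fiebig, \emph{The combinatorics of category $\mathcal O$ over symmetrizable Kac--Moody algebras}, Transform. Groups \textbf{11} (2006), 29--49.

\bibitem[FKW92]{FKW92} E.~Frenkel, V.~Kac and M.~Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. \textbf{147} (1992), 295--328.

\bibitem[GL76]{GL76} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

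\bibitem[Gob17]{Gob17} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Rouquier complexes}, J. Algebra \textbf{484} (2017); arXiv:1601.00339.

\bibitem[Gru23]{Gru23} J.~Gruber, \emph{Cohomology in singular blocks of parabolic category $\mathcal O$}, Glasg. Math. J. (2023); arXiv:2210.02269.

\bibitem[KK79]{KK79} V.~Kac and D.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979), 97--108.

\bibitem[KT00]{KT00} M.~Kashiwara and T.~Tanisaki, \emph{Characters of irreducible modules with non-critical highest weights over affine Lie algebras}, Representations and quantizations (Shanghai, 1998), China High. Educ. Press, 2000, 275--296.

\bibitem[Kos61]{Kos61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[MM20]{MM20} V.~Mazorchuk and R.~Mr{\dj}en, \emph{BGG complexes in singular blocks of category $\mathcal O$}, J. Pure Appl. Algebra \textbf{224} (2020), 106449.

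\bibitem[Rin91]{Rin91} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem[RW82]{RW82} A.~Rocha-Caridi and N.~Wallach, \emph{Projective modules over graded Lie algebras I}, Math. Z. \textbf{180} (1982), 151--177.

\bibitem[RW83]{RW83} A.~Rocha-Caridi and N.~Wallach, \emph{Highest weight modules over graded Lie algebras: resolutions, filtrations and character formulas}, Trans. Amer. Math. Soc. \textbf{277} (1983), 133--162.

\bibitem[SVV14]{SVV14} P.~Shan, M.~Varagnolo and E.~Vasserot, \emph{Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras}, Adv. Math. \textbf{262} (2014), 370--435; arXiv:1107.0146.

\bibitem[Soe98]{Soe98} W.~Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory \textbf{2} (1998), 432--448.

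\bibitem[Wak86]{Wak86} M.~Wakimoto, \emph{Fock representations of the affine Lie algebra $A_1^{(1)}$}, Comm. Math. Phys. \textbf{104} (1986), 605--609.

\end{thebibliography}

\end{document}
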